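\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UUU}{\mathcal U}
\newcommand{\EEE}{\mathcal E}
\newcommand{\OOO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}

\begin{document}

\title[A short proof of the Pho--Shimada theorem]{A short proof of the Pho--Shimada theorem on supersingular $K3$ surfaces in characteristic $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof that the supersingular $K3$ surfaces of Artin invariant at most $3$ in characteristic $5$ are exactly the resolved double planes $w^2=y^5-f(x)$, where $f$ is a sextic with square-free derivative.
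\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed throughout.

\medskip
By a \emph{supersingular} $K3$ surface we mean a $K3$ surface $X$ whose N\'eron--Severi lattice $\NS(X)$ has the largest possible rank, $22$. The characteristic $p$ is then positive, and by Artin~\cite{Artin74} the lattice $\NS(X)$ has discriminant $-p^{2\sigma(X)}$ for an integer $1\le\sigma(X)\le 10$, the \emph{Artin invariant}. A surface is \emph{unirational} when it is rationally dominated by $\P^2$. Unirational $K3$ surfaces are supersingular by Shioda~\cite{Shioda74}, and the opposite implication is a conjecture of Artin and Shioda.

\begin{conjecture}\label{conj}
For $K3$ surfaces, supersingularity implies unirationality.
\end{conjecture}

For the rest of the paper, $k$ has characteristic $5$. Write $\UUU$ for the set of polynomials $f\in k[x]$ of degree $6$ whose derivative has five distinct roots. Given $f\in\UUU$, let $Y_f$ be the double cover of $\P^2$ branched along the sextic with affine equation $y^5=f(x)$, and let $X_f$ be its minimal resolution. Our purpose is to give a simpler proof of the following theorem.

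\begin{theorem}[Pho and Shimada~\cite{PS}]\label{thm:main}
For each $f\in\UUU$, the surface $X_f$ is a supersingular $K3$ surface of Artin invariant at most $3$. Every supersingular $K3$ surface over $k$ of Artin invariant at most $3$ is isomorphic to one of the surfaces $X_f$.
\end{theorem}

The relation $y^5=w^2+f(x)$ places the function field $k(x,y,w)$ of $X_f$ inside the rational function field $k(x^{1/5},w^{1/5})$. As in~\cite{PS}, this gives:

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for $p=5$ and $\sigma\le 3$.
\end{corollary}

Before~\cite{PS}, the conjecture was known for $p=2$ and for $p=3$, $\sigma\le6$ by Rudakov and Shafarevich~\cite{RS78,RS81}, and for odd $p$ and $\sigma\le2$ by Ogus~\cite{Ogus79,Ogus83} and Shioda~\cite{Shioda77}. The main theorem of a recent preprint of Zou~\cite{Zou} asserts it for all $p$ and $\sigma\le9$. That theorem contains Corollary~\ref{cor}, but not the equations of Theorem~\ref{thm:main}. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

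\medskip
We keep the plan of Pho and Shimada. One uses the description of $\NS(X)$ by Rudakov and Shafarevich to find a double plane model with five $A_4$-points, and then determines its equation. (For $\sigma=3$, such a model already appears in Shimada~\cite[Table~5.2]{ShimadaOdd}.) The proof of the first, easier, assertion of the theorem is also theirs. We replace each of the three main steps in the proof of the second assertion.

\begin{enumerate}
\item \emph{The equation.} In~\cite{PS} it is obtained from Wall's Pl\"ucker formula, a local study of the dual curve, and a case analysis for curves with inseparable Gauss map. We observe instead that the three partial derivatives of the sextic are quintics cutting out a scheme of length $25$. They are therefore linearly dependent, and the equation can be read off (Section~\ref{sec:plane}).

\item \emph{The double plane.} In~\cite{PS} it comes from theorems of Nikulin and Saint-Donat on linear systems, which require a second condition on the lattice. We exhibit a member of the linear system consisting of two smooth rational curves, and one exact sequence shows that there are no base points (Section~\ref{sec:proof}).

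\item \emph{The lattices for $\sigma=1,2$.} In~\cite{PS} they come from a computer-aided classification of overlattices. We construct them directly, and check them by noting that a non-zero function $a+bt$ on $\F_5$ has at most one zero (Section~\ref{sec:lattice}).
\end{enumerate}

No result of~\cite{PS} is assumed. Beyond basic surface theory and the theorems of B\'ezout and Max Noether, we quote only Propositions~\ref{prop:RDP} and~\ref{prop:RS}. These are general facts on which the original proof also rests.

\section{Sextic double planes with $5A_4$-singularities}\label{sec:plane}

\begin{definition}
An \emph{$A_4$-point} of a surface is a point whose completed local ring is isomorphic to $k[[u,v,t]]/(uv-t^5)$.
\end{definition}

\begin{proposition}\label{prop:plane}
Let $F(x,y,z)$ be a non-zero form of degree $6$, and let $Y$ be the double plane $w^2=F$. The following are equivalent.
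\begin{itemize}
\item[(i)] The surface $Y$ has exactly five singular points, and they are $A_4$-points.
\item[(ii)] In suitable linear coordinates, $F=zy^5-z^6f(x/z)$ with $f\in\UUU$.
\end{itemize}
When $F$ has the form in {\rm (ii)}, no singular point of $Y$ lies over the line $z=0$.
\end{proposition}

We use two classical theorems on coprime forms $A,B\in k[x,y,z]$, valid in all characteristics~\cite[Chapter~5]{Fulton}. The subscheme $\{A=B=0\}$ of $\P^2$ has length $\deg A\cdot\deg B$ (B\'ezout), and every form vanishing on this subscheme belongs to the ideal $(A,B)$ (Max Noether).

We also use the \emph{singular scheme} of a hypersurface, which is defined locally by an equation together with its partial derivatives. Its ideal is a Fitting ideal of the module of differentials, so its length at an isolated singular point (the Tjurina number) depends only on the completed local ring. Since the derivative of $t^5$ is zero, the length at an $A_4$-point is
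\begin{equation}\label{eq:five}
\dim_k k[[u,v,t]]/(u,v,t^5)=5.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $Z\subset\P^2$ be the subscheme $\{F_x=F_y=F_z=0\}$. Euler's identity reads $F=xF_x+yF_y+zF_z$. Hence, on the chart $z=1$, the ideal of $Z$ is $(F,F_x,F_y)$, while that of the singular scheme of $Y$ is $(w,F,F_x,F_y)$. The other charts are alike, so the singular scheme of $Y$ projects isomorphically onto $Z$.

Assume (i). By~\eqref{eq:five}, $Z$ has length $25$. Let $V$ be the vector space spanned by the quintics $F_x,F_y,F_z$, and take a non-zero $A\in V$. As $Z$ is finite, the members of $V$ divisible by a given irreducible factor of $A$ form a proper subspace. Hence some $B\in V$ is coprime to $A$. The scheme $\{A=B=0\}$ contains $Z$ and has length $25$ by B\'ezout's theorem, so it equals $Z$. By Noether's theorem, $A$ and $B$ span $V$. Thus $F_x,F_y,F_z$ are linearly dependent.

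After a linear change of coordinates we have $F_y=0$, that is,
\[
F=\ell(x,z)\,y^5-G(x,z)
\]
with $\ell$ linear and $G$ sextic. If $\ell$ were zero, $Z$ would be a cone with vertex $P=[0:1:0]$, and could not have exactly five points. So we may take $\ell=z$, and then
\begin{equation}\label{eq:Z}
Z=\{\,G_x(x,z)=0,\ \ y^5=G_z(x,z)\,\}.
\end{equation}
Fifth roots in $k$ are unique, so projection from $P\notin Z$ maps the points of $Z$ bijectively to the zeros of $G_x$ in $\P^1$. The binary quintic $G_x$ is therefore square-free. If $a$ is the coefficient of $x^6$ in $G$, then $G_x\equiv ax^5 \pmod{z^2}$, because the $x$-derivative of $x^5z$ is zero. Hence $a\neq0$, and $f(x):=G(x,1)$ belongs to $\UUU$.

\medskip
Assume (ii). By~\eqref{eq:Z} with $G=z^6f(x/z)$, the scheme $Z$ misses the line $z=0$, and its points are the five points $[\alpha:\beta:1]$ with $f'(\alpha)=0$ and $\beta^5=f(\alpha)$. Since $f''(\alpha)\ne0$, we can write $f(x)=\beta^5-\xi^2$, where $\xi$ is a uniformizer of $k[[x-\alpha]]$. The equation of $Y$ becomes
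\[
(w-\xi)(w+\xi)=(y-\beta)^5,
\]
which defines an $A_4$-point.
\end{proof}

\begin{remark}
In characteristic $0$ it is well known that a reduced plane curve of degree $d$ with total Tjurina number $(d-1)^2$ has linearly dependent partial derivatives, and hence is a union of concurrent lines; see du Plessis and Wall~\cite{dPW} and Ellia~\cite{Ellia}. The proof above applies the same principle in characteristic $5$, where $F_y=0$ leaves room for the term $\ell y^5$. The zero scheme of the partial derivatives of a sextic is also a main tool in Shimada's work~\cite{Shimada2} in characteristic $2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{root} of a lattice is a vector of square $-2$, and a \emph{$(-2)$-curve} is a smooth rational curve of self-intersection $-2$. On a $K3$ surface, adjunction gives $\Gamma^2\ge-2$ for every irreducible curve $\Gamma$, with equality exactly when $\Gamma$ is smooth and rational. Riemann--Roch gives $h^0(D)+h^0(-D)\ge 2+D^2/2$ for every divisor $D$. In particular, every root is effective up to sign. We also need the following standard results.

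\begin{proposition}[Artin~\cite{Artin62,Artin66,Artin77}, Lipman~\cite{Lipman}]\label{prop:RDP}
A point of a normal surface is an $A_4$-point if and only if it has a resolution whose exceptional locus is a chain of four $(-2)$-curves. Such a singularity is rational, and the canonical bundle of this resolution, which is the minimal one, is the pull-back of the canonical bundle of the surface.
\end{proposition}

\begin{proposition}[Rudakov and Shafarevich~\cite{RS81}; see also {\cite[Chapters~8 and~17]{Huy}}]\label{prop:RS}
Let $X$ be a supersingular $K3$ surface over $k$ with Artin invariant $\sigma$.
\begin{itemize}
\item[(a)] Every even lattice $S$ of signature $(1,21)$ with $S^\vee/S\cong(\Z/5\Z)^{2\sigma}$ is isometric to $\NS(X)$.
\item[(b)] Every vector of positive square in $\NS(X)$ is carried to a nef class by some isometry of $\NS(X)$.
\end{itemize}
\end{proposition}

Let $R$ be the orthogonal sum of five copies of the negative-definite root lattice $A_4$, and let $T=\Z l_1+\Z l_2$ be the lattice with
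\[
l_1^2=l_2^2=-2,\qquad l_1l_2=3.
\]
The discriminants of $A_4$ and $T$ are $5$ and $-5$. Thus $T\oplus R$ is an even lattice of signature $(1,21)$ with discriminant group $(\Z/5\Z)^6$.

\medskip
We begin with the first assertion, following~\cite{PS}. Let $f\in\UUU$. As a sextic double plane, $Y_f$ has trivial canonical bundle and $H^1(\OOO_{Y_f})=0$. By Propositions~\ref{prop:plane} and~\ref{prop:RDP}, $X_f$ is a $K3$ surface, and its exceptional curves span a copy of $R$. Over the line $z=0$, the equation of $Y_f$ is $w^2=-ax^6$, where $a$ is the leading coefficient of $f$. The pull-back of this line is therefore the sum of two smooth rational curves $L_1$ and $L_2$, and they avoid the singular points. We have $L_i^2=-2$ and $L_i(L_1+L_2)=1$, so $L_1L_2=3$. Hence $\NS(X_f)$ contains $T\oplus R$. It follows that $\NS(X_f)$ has rank $22$ and that its discriminant divides $5^6$, as required.

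\medskip
The second assertion uses one fact about $R$, which is proved in Section~\ref{sec:lattice}.

\begin{claim}\label{claim}
For each $\sigma\in\{1,2,3\}$, the lattice $R$ has an even overlattice $N$ of index $5^{3-\sigma}$ all of whose roots lie in $R$.
\end{claim}

Let $X$ be a supersingular $K3$ surface of Artin invariant $\sigma\le3$, and put $S=T\oplus N$. The group $S^\vee/S$ is a subquotient of $(\Z/5\Z)^6$ of order $5^6/[N:R]^2=5^{2\sigma}$. The vector
\[
h:=l_1+l_2
\]
satisfies $h^2=2$ and $hl_1=hl_2=1$. By Proposition~\ref{prop:RS}, we can identify $\NS(X)$ with $S$ so that $h$ is nef.

\medskip
\emph{The curves of degree zero.} Let $\EEE$ be the set of irreducible curves $\Gamma\subset X$ with $h\Gamma=0$. The lattice
\[
h^\perp=\Z(l_1-l_2)\oplus N
\]
is negative definite and $(l_1-l_2)^2=-10$, so its roots lie in $N$, and hence in $R$. By negative definiteness, the members of $\EEE$ are $(-2)$-curves with linearly independent classes, and these classes are roots of $R$. Conversely, each root of $R$ is effective up to sign, and since $h$ is nef, the components of this effective divisor belong to $\EEE$. Thus $\EEE$ is a base of the root system of $R$. In other words, it consists of five disjoint chains of four $(-2)$-curves.

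\medskip
\emph{The linear system.} The root $l_i$ is effective, because $h$ is nef and $hl_i=1$. For the same reason, a divisor representing it has the form $L_i+D_i$, where $L_i$ is an irreducible curve and $D_i\ge0$ is supported on $\EEE$. Since $l_i$ is orthogonal to $R$, we get
\[
-2\le L_i^2=(l_i-D_i)^2=-2+D_i^2 .
\]
As $R$ is negative definite, $D_i=0$. So $l_i$ is the class of the $(-2)$-curve $L_i$. Put $H=L_1+L_2$, and consider the exact sequence
\[
0\to H^0(X,\OOO_X(L_2))\to H^0(X,\OOO_X(H))\to H^0(L_1,\OOO_{L_1}(1)).
\]
The outer spaces have dimensions $1$ and $2$, and the middle one has dimension at least $3$ by Riemann--Roch. Hence $h^0(H)=3$ and the last map is onto, so $|H|$ has no base point on $L_1$. By symmetry it has none on $L_2$. Since $L_1+L_2\in|H|$, it has none at all.

\medskip
\emph{The double plane.} As $H^2=2$, the system $|H|$ defines a surjective morphism $X\to\P^2$ of degree $2$. In its Stein factorization $X\to Y\to\P^2$, the first map is birational and contracts exactly the curves of $\EEE$. By Proposition~\ref{prop:RDP}, the singularities of $Y$ are five $A_4$-points, and $X$ is the minimal resolution of $Y$. Since the characteristic is not $2$, the normal double cover $Y$ has an equation $w^2=F$, with $F$ a form of even degree $2m$. From $0\sim K_X\sim(m-3)H$ we get $m=3$. Proposition~\ref{prop:plane} now gives $Y\cong Y_f$ for some $f\in\UUU$, and so $X\cong X_f$. \qed

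\section{Construction of overlattices}\label{sec:lattice}

We use the usual method of gluing root lattices along a code~\cite[Chapter~4]{CS}. Realize $A_4$ as the set of vectors in $\Z^5$ with coordinate sum zero, equipped with the negative of the standard form. The group $A_4^\vee/A_4\cong\F_5$ is generated by $\omega=\frac15(4,-1,-1,-1,-1)$, and $\omega^2=-4/5$. Since $A_4$ is even, for $c\in\Z$ and $u\in c\,\omega+A_4$ we have
\begin{equation}\label{eq:norm}
u^2\equiv-\tfrac45c^2 \pmod{2\Z}.
\end{equation}
If $5\nmid c$, then $u^2$ is negative and congruent to $-4/5$ or $-6/5$. Hence
\begin{equation}\label{eq:min}
u^2\le-\tfrac45\qquad\text{for all } u\in A_4^\vee\setminus A_4 .
\end{equation}

\begin{proof}[Proof of Claim~\ref{claim}]
Index the five summands of $R$ by $t\in\F_5$, so that $R^\vee/R$ becomes the space of functions $\F_5\to\F_5$. The functions $t\mapsto a+bt$ form a subspace of dimension $2$. Choose in it a subspace $K$ of dimension $3-\sigma$, and let $N\subset R^\vee$ be the inverse image of $K$. Then $[N:R]=5^{3-\sigma}$.

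Let $v\in N$, and represent its class by $a+bt$ with $a,b\in\Z$. By~\eqref{eq:norm},
\[
v^2\equiv-\frac45\sum_{t=0}^{4}(a+bt)^2=-4(a^2+4ab+6b^2)\equiv0\pmod{2\Z}.
\]
Thus all squares in $N$ are even integers, and by polarization $N$ is an even integral lattice. If $v\notin R$, then the function $a+bt$ is non-zero at four or more points of $\F_5$. By~\eqref{eq:min} we get $v^2\le-16/5<-2$, so $v$ is not a root.
\end{proof}

\begin{remark}
The functions $a+bt$ form the Reed--Solomon code of length $5$ and dimension $2$. The lattices $T\oplus N$ are not new: up to signs and the order of the coordinates, this code is the group $H_6$ in the list of~\cite[Section~4]{PS}, and the constant functions form the group $H_2$. The classification carried out there gives more information than Theorem~\ref{thm:main} requires, and we have not reproved it.
\end{remark}

\end{document}
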